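\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amssymb, amsfonts, amsthm, enumerate}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{observation}[theorem]{\bf Observation}
\newtheorem{question}[theorem]{\bf Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{On the number of Latin squares without transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F(n)$ be the number of Latin squares of order $n$ that have no transversal.
Cavenagh and Wanless proved that $F(n)\geq n^{(1/2-o(1))n^{3/2}}$ for even $n$.
To our knowledge, this has remained the best bound when $n$ is a power of two.

We prove that $F(n)\geq 2^{n^2/6-n}$ for every even $n$.
We also count the squares in which a transversal is excluded by the usual row-by-row summation argument, allowing arbitrary labels in $\R/\Z$.
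The logarithm of their number is $\Theta(n^2\log 2q)$, where $q$ is the odd part of $n$.
In particular, for powers of two the exponent $n^2$ is the best that this argument can give.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A {\em Latin square} of order $n$ is an $n\times n$ array $L$ each of whose rows and columns is a permutation of the same $n$ symbols.
We index the rows, columns and symbols by $\Z_n$.
A {\em transversal} is a choice of $n$ cells, no two of which agree in their row, their column or their symbol.
Two squares belong to the same {\em species} if one can be turned into the other by renaming rows, columns and symbols and by permuting these three roles.

Transversals are usually present.
Almost every Latin square has one~\cite{Kw20}, and a conjecture attributed to Ryser says that every square of odd order does.
Montgomery~\cite{Mo23} showed that every sufficiently large square comes within one cell of having a transversal.
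On the other hand, Euler already knew that the addition table of $\Z_n$ has no transversal when $n$ is even.
We refer to~\cite{Wa11} for the history of the subject.

How many exceptions are there?
Let $F(n)$ denote the number of Latin squares of order $n$ with no transversal.
From now on $n$ is even, and we write $n=2^kq$ with $q$ odd.

The classical examples are due to Maillet~\cite{Ma94}.
Let $m$ be an even divisor of $n$ such that $n/m$ is odd.
We say that $L$ is of {\em step type} with modulus $m$ if there are maps $f,g,h:\Z_n\to\Z_m$, each taking every value $n/m$ times, such that
\begin{equation}
\label{eq:step}
h(L(r,c))=f(r)+g(c)\qquad\text{for all } r,c.
\end{equation}
Such a square has no transversal.
It consists of $m^2$ blocks, each of which is an arbitrary Latin square of order $n/m$.
Taking $m=2^k$, one gets $F(n)\geq e^{\Omega(n^2)}$ whenever $q\geq 3$.
If $n$ is a power of two, however, the blocks are single cells, and all squares of step type belong to one species.

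This gap was addressed by Cavenagh and Wanless, who altered the table of $\Z_n$ inside a band of about $\sqrt n$ consecutive rows.

\begin{theorem}[Cavenagh and Wanless~\cite{CW17}]
\label{cw}
For even $n\to\infty$, there are at least $n^{(1/2-o(1))n^{3/2}}$ species of Latin squares of order $n$ with no transversal.
\end{theorem}

We know of no better bound for powers of two.
Our first result raises the exponent from $n^{3/2}\log n$ to $n^2$.

\begin{theorem}
\label{lowerbound}
For every even $n$,
\[
F(n)\geq 2^{n\lfloor (n-1)/6\rfloor}.
\]
Consequently, there are at least $2^{n^2/6-O(n\log n)}$ species of Latin squares of order $n$ with no transversal.
\end{theorem}

The construction is short, and uses linearly many bands of three rows each.
Related perturbations of the table of $\Z_n$ were used by Ghafari and Wanless~\cite{GW24} to force $\lfloor n/6\rfloor$ entries into every transversal.

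For large $q$, Maillet's construction gives $q^{(1-o(1))n^2}$ squares.
One might hope to imitate it for powers of two, say with large blocks of slightly unequal sizes, and so obtain $e^{\omega(n^2)}$ squares.
Our second result rules this out for the standard way of proving that there is no transversal.
To state it we need a definition.

Let $\T=\R/\Z$.
A {\em certificate} for $L$ consists of labels $g(c)\in\T$ for the columns, labels $h(s)\in\T$ for the symbols, and closed intervals $J_r\subset\R$ for the rows, possibly of length zero, such that modulo $1$
\begin{align}
h(L(r,c))-g(c)&\in J_r\qquad\text{for all } r,c,\label{eq:cert1}\\
\sum_s h(s)-\sum_c g(c)&\notin \sum_r J_r.\label{eq:cert2}
\end{align}
The last sum is a Minkowski sum.
A square with a certificate has no transversal, since adding up~\eqref{eq:cert1} along a transversal would contradict~\eqref{eq:cert2}.
This is Euler's argument, in the form now known as the $\Delta$-lemma~\cite{Ev06,WW06,EW08}, with the error estimated one row at a time.
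It accounts for all the examples above.
Let $F^*(n)\leq F(n)$ be the number of Latin squares of order $n$ that have a certificate.

\begin{theorem}
\label{upperbound}
There is an absolute constant $C$ such that for every even $n$ with odd part $q$,
\[
\max\left\{2^{n\lfloor (n-1)/6\rfloor},\ \left(\frac{q}{e^2}\right)^{n^2}\right\}\leq F^*(n)\leq (Cq)^{n^2}.
\]
\end{theorem}

Thus $\log F^*(n)=\Theta(n^2\log 2q)$ for large even $n$, and $\log F^*(n)=\Theta(n^2)$ for powers of two.
We stress that the upper bound concerns $F^*(n)$.
We do not prove a matching upper bound for $F(n)$ itself.

Finally, the construction shows that Maillet's squares are atypical even at many orders where they are plentiful.

\begin{theorem}
\label{steptype}
Let $n=2^kq\to\infty$ with $k\geq 3$, and let $t=\lfloor (2^k-1)/6\rfloor\geq 1$.
Among the Latin squares of order $n$ with no transversal, the proportion that are of step type is at most $(3/4+o(1))^{nt}$.
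\end{theorem}

Section~\ref{sec:upper} contains the proof of the upper bound in Theorem~\ref{upperbound}.
The construction is given in Section~\ref{sec:lower}, where we derive all the lower bounds and Theorem~\ref{steptype}.
Section~\ref{sec:concl} gives an extension to plexes and states what remains open.

\section{Proof of the upper bound in Theorem~\ref{upperbound}}
\label{sec:upper}

A certificate confines the label of the symbol in a typical cell to an arc of length $O(1/n)$.
Many squares can therefore share a certificate only if many labels are crowded into such arcs.
We will show that crowding forces the labels to form clusters of equal size around a finite subgroup of $\T$, and that the size of a cluster must be odd.
This is how the odd part of $n$ enters.

Since $F^*(n)\leq n^{n^2}$, we may assume that $n$ is larger than any given constant.
We write $\|\theta\|$ for the distance from $\theta\in\T$ to $0$.
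Arcs are closed, and labels are counted with multiplicity.

\begin{lemma}
\label{lem:arcs}
In any certificate, every arc of length $1/n$ contains at most $15000q$ of the labels $h(s)$.
\end{lemma}

We prove the lemma through three claims.
Fix a square $L$ and a certificate for it.
Let $w_r$ be the length of $J_r$.
By~\eqref{eq:cert2},
\begin{equation}
\label{eq:width}
\sum_r w_r<1.
\end{equation}
Let $x(r,c)$ be the real number in $J_r$ that is congruent to $h(L(r,c))-g(c)$.
Put $\eta=8/n$, and call a row {\em narrow} if $w_r\leq\eta/2$.
By~\eqref{eq:width}, more than $3n/4$ rows are narrow.

We may add a constant to $g$ and a constant to $h$, translating every $J_r$ by their difference, because both sides of~\eqref{eq:cert2} then move by the same amount.
So we assume that some column has label $0$, and that $0\in J_{r_0}$ for some narrow row $r_0$.
Then
\begin{equation}
\label{eq:r0}
\|h(L(r_0,c))-g(c)\|\leq \eta/2\qquad\text{for all } c.
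\end{equation}
Let $\Gamma=\{g(c)-g(c'):c,c'\in\Z_n\}$.
This finite set is symmetric, and it contains $0$ and all the column labels.

\begin{claim}
\label{cla:shift}
For every $\gamma\in\Gamma$ there is a permutation $\pi$ of the columns such that $\|g(\pi(c))-g(c)-\gamma\|\leq\eta$ for all $c$.
In particular, the sum of any two elements of $\Gamma$ is within $\eta$ of an element of $\Gamma$.
\end{claim}

\begin{proof}
Let $\gamma=g(c_2)-g(c_1)$.
More than half of the rows are narrow, so there are narrow rows $r,r'$ with $L(r,c_1)=L(r',c_2)$.
Define $\pi$ by $L(r',\pi(c))=L(r,c)$.
Then
\[
g(\pi(c))-g(c)\equiv x(r,c)-x(r',\pi(c))\pmod 1 .
\]
The right-hand side lies in $J_r-J_{r'}$, an interval of length at most $\eta$, and for $c=c_1$ it is congruent to $\gamma$.
This proves the first statement.
For the second, note that $g(c)-g(c')+\gamma$ is within $\eta$ of $g(\pi(c))-g(c')$.
\end{proof}

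So $\Gamma$ is nearly a subgroup of $\T$.
The next claim says that it is close to an actual closed subgroup.
The averaging step in its proof is the usual way to correct an approximate homomorphism (see, e.g.,~\cite{Ka82}).

\begin{claim}
\label{cla:group}
One of the following holds.
\begin{enumerate}[$(i)$]
\item Every point of $\T$ is within $101\eta$ of $\Gamma$.
\item There is a positive integer $m$ with $1/m>91\eta$ such that every element of $\Gamma$ is within $7\eta$ of a multiple of $1/m$, and every multiple of $1/m$ is within $7\eta$ of $\Gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $2\eta\leq\|\gamma\|\leq100\eta$ for some $\gamma\in\Gamma$.
By symmetry we may take $\gamma\in[2\eta,100\eta]$.
By Claim~\ref{cla:shift}, the arc $\gamma'+[\eta,101\eta]$ meets $\Gamma$ for every $\gamma'\in\Gamma$.
Hence no gap of $\Gamma$ is longer than $101\eta$, and $(i)$ holds.

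Now suppose that there is no such $\gamma$.
The difference of two elements of $\Gamma$ is within $\eta$ of $\Gamma$, so their distance is either less than $3\eta$ or more than $99\eta$.
Being at distance less than $3\eta$ is therefore an equivalence relation on $\Gamma$.
Let $Q$ be the set of classes.

Define $[\gamma]+[\gamma']$ to be the class of any element of $\Gamma$ within $\eta$ of $\gamma+\gamma'$.
Different choices give elements at distance less than $8\eta$, so this is well defined.
The operation is associative, because both bracketings of $[\gamma]+[\gamma']+[\gamma'']$ have a representative within $2\eta$ of $\gamma+\gamma'+\gamma''$.
Thus $Q$ is an abelian group, with identity $[0]$ and inverses $[-\gamma]$.

Choose a representative $\rho(a)$ of each class $a$.
There are real numbers $\kappa(a,b)\in[-4\eta,4\eta]$ congruent to $\rho(a)+\rho(b)-\rho(a+b)$.
The identity
\[
\kappa(a,b)+\kappa(a+b,c)=\kappa(b,c)+\kappa(a,b+c)
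\]
holds modulo $1$, and hence in $\R$, since $16\eta<1$.
Let $u(a)$ be the average of $\kappa(a,c)$ over $c\in Q$.
Averaging the identity over $c$ gives $\kappa(a,b)=u(a)+u(b)-u(a+b)$.
So $\chi=\rho-u$ is a homomorphism from $Q$ to $\T$, and $\|\chi(a)-\rho(a)\|\leq4\eta$ for all $a$.

The images of distinct classes are more than $91\eta$ apart.
The image of $\chi$ is therefore the set of multiples of $1/m$, where $m=|Q|$, and $1/m>91\eta$.
(For $m=1$ this inequality holds because $n$ is large.)
Every $\gamma\in\Gamma$ is within $7\eta$ of $\chi([\gamma])$, so $(ii)$ holds.
\end{proof}

Suppose that we are in case $(ii)$.
Using~\eqref{eq:r0} for the symbols, we can write
\[
g(c)=\frac{g_0(c)}{m}+\alpha(c),\qquad h(s)=\frac{h_0(s)}{m}+\beta(s),
\]
where $g_0,h_0$ take values in $\{0,\ldots,m-1\}$, the real errors satisfy $|\alpha|\leq7\eta$ and $|\beta|\leq8\eta$, and $h_0(L(r_0,c))=g_0(c)$.

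Apply Claim~\ref{cla:shift} to an element of $\Gamma$ within $7\eta$ of $1/m$.
The resulting permutation satisfies
\[
\left\|\frac{g_0(\pi(c))-g_0(c)-1}{m}\right\|\leq 22\eta<\frac1m ,
\]
so it increases $g_0$ by one modulo $m$.
It follows that $m$ divides $n$, and that $g_0$ and $h_0$ each take every value exactly $d=n/m$ times.

\begin{claim}
\label{cla:odd}
In case $(ii)$, the number $d$ is odd. In particular, $d\leq q$.
\end{claim}

\begin{proof}
Assume that $d$ is even.
We will pick a point in each $J_r$ so as to violate~\eqref{eq:cert2}.
Write
\[
x(r,c)=\frac{E(r,c)}{m}+y(r,c),\qquad\text{where } y(r,c)=\beta(L(r,c))-\alpha(c).
\]
Then $|y|\leq15\eta$, and $E(r,c)$ is an integer congruent to $h_0(L(r,c))-g_0(c)$ modulo $m$.
Let $\bar\alpha$ and $\bar\beta$ be the averages of $\alpha$ and $\beta$.
In every row the average of $y$ is $\bar y=\bar\beta-\bar\alpha$.
Since $\sum_s h_0(s)=\sum_c g_0(c)$,
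\begin{equation}
\label{eq:target}
\sum_s h(s)-\sum_c g(c)\equiv n\bar y\pmod 1 .
\end{equation}

We first deal with the integers $E(r,c)$.
Let $\ell_r=\max_c E(r,c)-\min_c E(r,c)$, and call the row $r$ {\em mixed} if $\ell_r\geq1$.
A mixed row has
\[
w_r\geq\frac{\ell_r}{m}-30\eta\geq\frac{\ell_r}{2m}.
\]
By~\eqref{eq:width}, $\sum_r\ell_r<2m$.
Thus there are fewer than $2m$ mixed rows, and any two column sums of $E$ differ by less than $2m$.
Every column contains each symbol once and $d$ is even, so
\[
\sum_r E(r,c)\equiv d\cdot\frac{m(m-1)}{2}-n\,g_0(c)\equiv0\pmod m .
\]
The column sums therefore take at most two values.
Hence there are an integer $z$ and a set $K$ of at least $n/2$ columns such that $\sum_r E(r,c)=zm$ for all $c\in K$.

Next we measure the errors. Put
\[
a=\frac1n\sum_c|\alpha(c)-\bar\alpha|,\qquad
b=\frac1n\sum_s|\beta(s)-\bar\beta|,\qquad
v_r=\frac1n\sum_c|y(r,c)-\bar y|.
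\]
By the triangle inequality, $v_r\leq a+b$ for every $r$.
Every pair consisting of a column and a symbol occurs in exactly one row, so by convexity
\begin{equation}
\label{eq:deviation}
\sum_r v_r=\frac1n\sum_{c,s}\left|(\beta(s)-\bar\beta)-(\alpha(c)-\bar\alpha)\right|
\geq n\max\{a,b\}\geq\frac n2(a+b).
\end{equation}

Let $E_r$ be the average of $E(r,c)$ over $c\in K$.
If $r$ is mixed, we pick from $J_r$ the average of $x(r,c)$ over $c\in K$.
It has the form $E_r/m+\bar y+\theta_r$, where $|\theta_r|\leq2v_r$ because $|K|\geq n/2$.
Therefore
\begin{equation}
\label{eq:mixed}
\Big|\sum_{r\text{ mixed}}\theta_r\Big|\leq4m(a+b).
\end{equation}

If $r$ is not mixed, then $E(r,c)=E_r$ for all $c$.
The positive and negative parts of $y(r,\cdot)-\bar y$ both have average $v_r/2$.
So $J_r$ contains $E_r/m+\bar y+\theta_r$ for every $\theta_r\in[-v_r/2,v_r/2]$.
By~\eqref{eq:deviation}, and since $n>728m$,
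\[
\sum_{r\text{ not mixed}}\frac{v_r}{2}\geq\left(\frac n4-m\right)(a+b)\geq4m(a+b).
\]
In view of~\eqref{eq:mixed}, we can choose $\theta_r$ in these rows so that $\sum_r\theta_r=0$, the sum being over all rows.
The chosen points then add up to $z+n\bar y$.
By~\eqref{eq:target}, this contradicts~\eqref{eq:cert2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arcs}]
Suppose that the arc of length $1/n$ centred at $\theta$ contains $M$ column labels.

In case $(ii)$, all these columns have the same value of $g_0$, since $1/m-14\eta>1/n$.
So $M\leq d\leq q$ by Claim~\ref{cla:odd}.

In case $(i)$, Claim~\ref{cla:shift} shows that for each $\gamma\in\Gamma$ the arc of length $1/n+2\eta$ centred at $\theta+\gamma$ contains at least $M$ column labels.
Hence so does every arc of length $1/n+204\eta=1633/n$.
A uniformly random arc of this length contains $1633$ column labels on average, so $M\leq1633$.

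In both cases $M\leq1633q$.
By~\eqref{eq:r0}, the symbols with labels in an arc of length $1/n$ correspond to distinct columns with labels in an arc of length $9/n$.
There are at most $9\cdot1633q<15000q$ of these.
\end{proof}

We can now count.
For each square that has a certificate, fix one, and fix a point $p_r$ in each $J_r$.
The {\em sketch} of the square consists of the integers $k_r=\lceil nw_r\rceil$ together with multiples $\hat g(c),\hat h(s),\hat p_r\in\T$ of $1/n$ that lie within $1/n$ of $g(c),h(s),p_r$, respectively.
There are at most $(n+1)^{4n}$ sketches, and $\sum_r k_r<2n$ by~\eqref{eq:width}.

Fix a sketch that occurs.
In every square with this sketch, the symbol $s$ in the cell $(r,c)$ satisfies
\[
\|\hat h(s)-\hat g(c)-\hat p_r\|\leq\frac{k_r+3}{n}.
\]
Take any one certificate that gives rise to the sketch.
Its labels $h(s)$, for the symbols satisfying this inequality, lie in an arc of length at most $(2k_r+8)/n$.
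By Lemma~\ref{lem:arcs} there are at most $15000q(2k_r+8)$ such symbols.
The average of $2k_r+8$ over the rows is less than $12$, so the AM--GM inequality bounds the number of squares with the given sketch by
\[
\prod_r\big(15000q(2k_r+8)\big)^n\leq(180000q)^{n^2}.
\]
Therefore $F^*(n)\leq(n+1)^{4n}(180000q)^{n^2}\leq(Cq)^{n^2}$, as required.

\section{Proofs of the lower bounds and of Theorem~\ref{steptype}}
\label{sec:lower}

We start from a square of step type and rearrange many triples of rows independently.
Each triple lengthens the intervals of the certificate by only $6/m$ in total, but it can be rearranged in exponentially many ways.

Let $L$ be of step type with modulus $m$ and maps $f,g,h$ as in~\eqref{eq:step}.
We regard the values of $f$ as integers in $\{0,\ldots,m-1\}$.
Let $t=\lfloor(m-1)/6\rfloor$.
For each $j=1,\ldots,t$, choose three rows on which $f$ takes the values $3j-3$, $3j-2$ and $3j-1$, and call them the $j$-th {\em band}.
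The bands are disjoint.
A {\em rearrangement} of $L$ is a Latin square obtained by permuting, within each band and each column, the three symbols found there.

\begin{lemma}
\label{lem:rearrange}
Every rearrangement of $L$, including $L$ itself, has a certificate.
\end{lemma}

\begin{proof}
Label the column $c$ by $g(c)/m$ and the symbol $s$ by $h(s)/m$.
For a row $r$ outside the bands, let $J_r=\{f(r)/m\}$.
For each of the three rows of the $j$-th band, let
\[
J_r=\left[\frac{3j-3}{m},\frac{3j-1}{m}\right].
\]
Then~\eqref{eq:cert1} follows from~\eqref{eq:step}.

The left-hand side of~\eqref{eq:cert2} is $0$, since $g$ and $h$ take each value equally often.
The interval $\sum_r J_r$ has length $6t/m<1$, and its midpoint is
\[
\sum_r\frac{f(r)}{m}=\frac nm\cdot\frac{m-1}{2}\equiv\frac12\pmod 1,
\]
because $n/m$ and $m-1$ are odd.
So it contains no integer, and~\eqref{eq:cert2} holds.
\end{proof}

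Permuting symbols within a column leaves the column a permutation.
The only constraint is thus that the rows remain permutations, and the bands can be treated independently of each other.

\begin{observation}
\label{obs:colour}
Let $L$ be the addition table of $\Z_n$, with $m=n$ and $f,g,h$ the identity.
Then each band can be filled in at least $2^n$ ways.
\end{observation}

\begin{proof}
Let the band consist of the rows $i-1,i,i+1$.
Consider the cycle on $\Z_n$ with edges $\{c,c+1\}$, and take a proper colouring of its edges, using these three rows as the colours.
Since $n$ is even, there are $2^n+2$ such colourings.
For a row $r$ of the band, put
\[
L'(r,c)=
\begin{cases}
i+c+1&\text{if $\{c,c+1\}$ has colour $r$,}\\
i+c-1&\text{if $\{c-1,c\}$ has colour $r$,}\\
i+c&\text{otherwise.}
\end{cases}
\]
The edges of colour $r$ form a matching, so $c\mapsto L'(r,c)-i$ is a product of disjoint transpositions.
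Hence each row is a permutation.
The two edges at $c$ have different colours, so column $c$ receives each of $i+c-1$, $i+c$ and $i+c+1$ once, as it does in $L$.
Finally, the colouring can be read off from $L'$.
\end{proof}

Lemma~\ref{lem:rearrange} and Observation~\ref{obs:colour} give
\[
F(n)\geq F^*(n)\geq2^{n\lfloor(n-1)/6\rfloor}.
\]
A species contains at most $6(n!)^3$ squares, and Theorem~\ref{lowerbound} follows.

The other lower bound in Theorem~\ref{upperbound} is the classical block count.
Take $m=2^k$ and fix $f,g,h$.
For $i,j\in\Z_m$, fill the block $f^{-1}(i)\times g^{-1}(j)$ with any Latin square of order $q$ on the symbols $h^{-1}(i+j)$.
There are at least $(q!)^{2q}/q^{q^2}\geq(q/e^2)^{q^2}$ choices for each block~\cite[Chapter~17]{LW01}.
By Lemma~\ref{lem:rearrange}, $F^*(n)\geq(q/e^2)^{n^2}$.
This completes the proof of Theorem~\ref{upperbound}.

\medskip

We turn to Theorem~\ref{steptype}, and let $m=2^k$.
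Every admissible modulus is a multiple of $2^k$, so reducing $f,g,h$ shows that every square of step type is of step type with modulus $m$.
For each such square, fix the maps $f,g,h$ and the $t$ bands.

A band defines a $3$-regular bipartite graph, in which each column is joined to its three symbols in the band.
The ways to fill the band are the ordered partitions of this graph into three perfect matchings.
Voorhoeve~\cite{Vo79} proved that a $3$-regular bipartite graph with $n$ vertices on each side has at least $(4/3)^n$ perfect matchings.
Each of them can be taken as the first row, since the remaining edges form even cycles.
So every square of step type has at least $(4/3)^{nt}$ rearrangements, none of which has a transversal.

It remains to show that no square is obtained too often.

\begin{claim}
\label{cla:preimage}
A Latin square $L'$ is a rearrangement of at most $n^{3t}m^{2+\log_2n}$ squares of step type.
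\end{claim}

\begin{proof}
There are at most $n^{3t}$ choices for the rows of the bands, listed in increasing order of $f$.
Fix one such choice.
The original square is then determined by $g$ and $h$, since~\eqref{eq:step} tells us to which row of its band each symbol must return.

Let $U$ be the set of rows outside the bands, so that $|U|=n-3t>n/2$.
For $r\in U$, equation~\eqref{eq:step} holds in $L'$.
Call a collection of rows of $U$, columns and symbols {\em closed} if, whenever it contains two of $r$, $c$ and $L'(r,c)$ with $r\in U$, it also contains the third.
Closures depend only on $L'$ and $U$, and the values of $f,g,h$ on a collection determine their values on its closure.

Begin with the closure of one row of $U$ and one column.
Suppose that the current closed collection has rows $R$, columns $K$ and symbols $S$.
Any row of $R$ maps $K$ bijectively onto $S$, so $|K|=|S|\geq1$.
If $r\in U\setminus R$, then the symbols $L'(r,c)$ with $c\in K$ all lie outside $S$.
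Adding $r$ and taking the closure therefore at least doubles $|S|$.
After at most $\log_2n$ such steps we have $R=U$.

At that point $|S|\geq|U|>n/2$.
Every column then contains a symbol of $S$ in a row of $U$, so the collection contains all columns and all symbols.
Hence $g$ and $h$ are determined by at most $2+\log_2n$ values in $\Z_m$.
\end{proof}

If there are $N$ squares of step type, double counting gives
\[
N\cdot(4/3)^{nt}\leq F(n)\cdot n^{3t}m^{2+\log_2n}=F(n)\cdot e^{o(nt)},
\]
which proves Theorem~\ref{steptype}.

\section{Concluding remarks and open questions}
\label{sec:concl}

A {\em $p$-plex} is a set of $pn$ cells that meets every row, column and symbol exactly $p$ times.
With fewer bands, our construction excludes all small odd plexes.

\begin{theorem}
For every even $n$ and every positive integer $P$, at least $2^{n\lfloor(n-1)/(6P)\rfloor}$ Latin squares of order $n$ have no $p$-plex for any odd $p\leq P$.
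\end{theorem}

\begin{proof}
Rearrange only $t=\lfloor(n-1)/(6P)\rfloor$ bands of the table of $\Z_n$, and define labels and intervals as in Lemma~\ref{lem:rearrange}.
Adding up~\eqref{eq:cert1} over a $p$-plex shows that the dilate $p\sum_r J_r$ contains an integer.
But for odd $p\leq P$, this interval has length $6pt/n<1$ and its midpoint is congruent to $1/2$.
The count follows from Observation~\ref{obs:colour}.
\end{proof}

We have no reason to think that the constant $1/6$ in Theorem~\ref{lowerbound} is optimal.
Also, the construction needs a modulus of at least $8$, and Theorem~\ref{steptype} says nothing about the case $n\equiv2\pmod4$.
It may be that at those orders almost every square without a transversal is of step type.

The main problem left open is to bound $F(n)$ from above.
Our certificates single out the rows, and we do not claim that every square without a transversal has one.
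Still, Theorem~\ref{upperbound} suggests that the odd part of $n$ governs the answer.

\begin{question}
Is there a constant $C$ such that $F(n)\leq(Cq)^{n^2}$ for every even $n$ with odd part $q$?
\end{question}

A positive answer, together with Theorem~\ref{lowerbound}, would give $\log F(n)=\Theta(n^2)$ for powers of two.

\end{document}
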